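\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\Kb{\bar{K}}
\def\LL{\mathcal{L}}
\def\FF{\mathcal{F}}
\def\XX{\mathcal{X}}
\def\hh{\mathfrak{h}}
\def\rr{\mathfrak{r}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Mon{\mathrm{Mon}}
\def\Fil{\mathrm{Fil}}
\def\Res{\mathrm{Res}}
\def\Fr{\mathrm{Fr}}
\def\red{\mathrm{red}}
\def\dR{\mathrm{dR}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}

\title{Superelliptic jacobians of large exponent: uniform results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero with algebraic closure
$\Kb$. Homomorphisms and isogenies of abelian varieties are always
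taken over $\Kb$, and $\End^0(A)$ means $\End(A)\otimes\Q$.

The letters $f$ and $g$ denote polynomials of degree $n\ge 3$ with
$n$ distinct roots. For a positive integer $m$ let $C_{f,m}$ be
the smooth projective model of $y^m=f(x)$ and $J(C_{f,m})$ its
jacobian. Fix a primitive $m$th root of unity $\zeta=\zeta_m\in\Kb$,
put $E=\Q(\zeta)$, and let $\delta$ be the automorphism
$(x,y)\mapsto(x,\zeta y)$. The {\sl new part} $J^{(f,m)}$ of
$J(C_{f,m})$ is the image of
\begin{equation}\label{proj}
\sum_{i\bmod m}\mathrm{Tr}_{E/\Q}(\zeta^i)\,\delta^i .
\end{equation}
It is defined over $K$, and $\Z[\zeta]$ acts on it through
$\delta$. For $m>n$ its dimension is $(n-1)\varphi(m)/2$. Up to
isogeny, $J(C_{f,m})$ is the product of the $J^{(f,m')}$ over the
divisors $m'$ of $m$.

\begin{defn}
For $c\in\Kb^*$ let $\nu_c(f)+1$ be the number of irreducible
factors of $f(x)-cf(x')$ in $\Kb[x,x']$. We put
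$$\nu(f)=\sum_{c\in\Kb^*}\nu_c(f).$$
\end{defn}

This sum is finite (Lemma \ref{local}), and it is positive because
of the factor $x-x'$. Let $\Mon(f)$ be the Galois group of
$f(x)-t$ over $\Kb(t)$. Then $\nu(f)=1$ if and only if $\Mon(f)$
is doubly transitive and $f(x)-cf(x')$ is irreducible for all
$c\ne 0,1$. Every factor of $f(x)-cf(x')$, together with the
equation $y=c^{1/m}y'$, defines a correspondence on $C_{f,m}$ that
commutes with $\delta$. We call the resulting endomorphisms of
$J^{(f,m)}$ {\sl visible}.

\begin{defn}
Let $p$ be a prime and $e$ a positive integer. We call $K$ a
{\sl $(p,e)$-field} if it has at least one discrete valuation
$v:K^*\to\Z$ with $0<v(p)\le e$.
\end{defn}

A number field of degree at most $d$ is a $(p,d)$-field for every
$p$. A number field of odd discriminant, of whatever degree, is a
$(2,1)$-field.

Zarhin \cite{ZarhinM} proved that $\End(J^{(f,m)})=\Z[\zeta_m]$
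when $m$ is a prime power prime to $n$, $n\ge5$, and $f$ has Galois
group $\Sn$ or $\An$ over $K$. In \cite{Zarhin} he treated $n=3$
and $4$, for doubly transitive Galois groups and $K=k(t)$ with $k$
algebraically closed. Hypotheses on the Galois group also underlie
the results on isogenies in \cite{ZarhinMZ}, on Hodge groups in
\cite{XZ,Xue}, and on the Mumford--Tate conjecture in
\cite{Garnek}. For cubic $f$, Xue and Yu \cite{XY} classified the
endomorphism algebras that can occur.

Criteria of this kind leave out a Zariski dense set of
polynomials, for instance all those that split over $K$. So the
basic question remains: which members of the family have extra
endomorphisms? For a one-parameter family of abelian varieties,
Cadoret and Tamagawa \cite{CT} showed that only finitely many
members of bounded degree do. With more parameters it is not known
in general that such members fail to be Zariski dense.

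We answer the question for all $f$ over all $(p,e)$-fields, once
$m$ is large and prime to $p$. The main point is that the bound on
$m$ is {\sl uniform}. It does not depend on $f$, on its height or
its type of reduction, or on the degree of $K$.

\begin{thm}\label{main}
For every $n\ge3$, every prime $p$ and every $e\ge1$ there is an
integer $m_0=m_0(n,p,e)$ with the following property. Let $K$ be a
$(p,e)$-field, let $f\in K[x]$ have degree $n$ and no multiple
roots, and let $m\ge m_0$ be prime to $p$. Then:
\begin{itemize}
\item[(i)] The centralizer of $\Q(\zeta_m)$ in $\End^0(J^{(f,m)})$
has dimension $\nu(f)$ over $\Q(\zeta_m)$ and is spanned by
visible endomorphisms.
\item[(ii)] $\End(J^{(f,m)})=\Z[\zeta_m]$ if and only if
$\nu(f)=1$.
\end{itemize}
\end{thm}

In the next two theorems $K$ is again a $(p,e)$-field, and
$m\ge m_0(n,p,e)$ is prime to $p$.

\begin{thm}\label{isog}
Let $f,g\in K[x]$ have degree $n$ and no multiple roots, and
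suppose that $\nu(f)=\nu(g)=1$. Then $J^{(f,m)}$ and $J^{(g,m)}$
are isogenous if and only if $f(x)-cg(x')$ is reducible for some
$c\in\Kb^*$. When $\Mon(f)=\Sn$, this happens if and only if an
affine transformation takes the roots of $f$ to the roots of $g$.
\end{thm}

\begin{thm}\label{MT}
Suppose that $K$ is a number field and $\nu(f)=1$. Then
$J^{(f,m)}$ satisfies the Mumford--Tate conjecture for every prime
$\ell$. The derived Mumford--Tate group is the special unitary
group of the $\Q(\zeta_m)$-hermitian space
$H_1(J^{(f,m)}(\C),\Q)$.
\end{thm}

For prime power exponents the auxiliary prime disappears.

\begin{thm}\label{pp}
For all $n\ge3$ and $d\ge1$ there is an integer $q_0=q_0(n,d)$
such that the conclusions of Theorems \ref{main}, \ref{isog} and
\ref{MT} hold for all number fields $K$ of degree at most $d$ and
all prime powers $m\ge q_0$. Moreover, for such $K$, $m$ and
$f\in K[x]$:
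\begin{itemize}
\item[(i)] If $n=3$, or $n=4$, or $\Mon(f)=\Sn$, then
$\End(J^{(f,m)})=\Z[\zeta_m]$ if and only if the identity is the
only affine transformation that permutes the roots of $f$.
\item[(ii)] If $\nu(f)=1$ and $m=\ell^r$ with a prime
$\ell\ge q_0$, then
$\End^0(J(C_{f,m}))\cong\prod_{i=1}^r\Q(\zeta_{\ell^i})$.
\end{itemize}
\end{thm}

The proof does not give a numerical value for $m_0$. We do not
know whether $m_0$ can be chosen independently of $p$ and $e$,
which would cover all complex polynomials at once.

Here is the idea. The eigenspaces of $\delta$ in
$H^1_{\dR}(J^{(f,m)})$ are the values at $s=a/m$ of a single
family of vector spaces $H_s$. The Hodge filtration is governed by
the real number $s$, and the crystalline Frobenius by the $p$-adic
number $s$. For large $m$ these two numbers can be prescribed
almost independently. This forces an endomorphism to respect many
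filtrations, and only the visible ones do. Uniformity comes from
the noetherian property, used once for polynomial rings and once
for affinoid algebras.

The $p$-adic continuity of Frobenius in $s$ is Dwork's Boyarsky
principle \cite{Dwork}; we prove the version that we need. The
description of $H_s$ as a Mellin transform is taken from Loeser
and Sabbah \cite{LS}. Multiplicative translations play a similar
role in Katz's results on most characters of a finite field
\cite{Katz}. Frobenius is played against the Hodge filtration in
Dwork--Ogus \cite{DO}. Maulik and Poonen \cite{MP} combine
crystalline cohomology with a finiteness argument in affinoid
algebras to study jumping loci.

Section \ref{polys} contains elementary facts about $\nu(f)$ and
examples. In Section \ref{abvar} we reduce our theorems to
statements about homomorphisms that commute with $\delta$. Section
\ref{forms} treats the spaces $H_s$, and Section \ref{padic}
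collects the $p$-adic lemmas. In Section \ref{superjac} we compute
Frobenius on superelliptic jacobians and prove the main results.

\section{Polynomials}\label{polys}

In this section we may and do work over $\C$. Let $\LL_f$ be the
kernel of the trace map $f_*\C\to\C$ on the $t$-line. Outside the
critical values of $f$ it is the local system of functions with
sum zero on the fibers of $f$. The irreducible factors of
$f(x)-g(x')$ correspond to the orbits of monodromy on
$f^{-1}(t)\times g^{-1}(t)$. So there are
$1+\dim\Hom(\LL_f,\LL_g)$ of them, and the maps that they induce
span $\Hom(\LL_f,\LL_g)$. In particular,
\begin{equation}\label{nu}
\nu(f)=\sum_{c\in\C^*}\dim\Hom(\LL_f,\LL_{cf}).
\end{equation}
Note that $\LL_{cf}$ is the translate of $\LL_f$ by $t\mapsto ct$.

\begin{lem}\label{local}
\begin{itemize}
\item[(i)] Every irreducible summand of $\LL_f$ is ramified at
some point of $\C^*$.
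\item[(ii)] If $\nu_c(f)>0$ then $c$ is a root of unity of order
less than $n$.
\item[(iii)] If $\Mon(f)=\Sn$ and $\LL_f\cong\LL_g$ then
$g=f\circ\lambda$ for an affine transformation $\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Since $0$ is not a critical value, a summand that is unramified on
$\C^*$ is unramified on $\C$, hence trivial. As $\Mon(f)$ is
transitive, $\LL_f$ has no trivial summand. This proves (i).

The monodromy at infinity is an $n$-cycle, so its eigenvalues on
$\LL_f$ are distinct. Therefore an irreducible summand can be
isomorphic to the translate of an irreducible summand only if the
two coincide. In that case $c$ preserves the ramification set of
the summand in $\C^*$. This set is nonempty and has fewer than $n$
points, which gives (ii).

In (iii) the two permutation representations have the same
character. So they identify the same group with $\Sn$ in two ways,
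and transpositions correspond to transpositions. Hence they are
conjugate and the two covers are isomorphic. An isomorphism fixes
$\infty$, so it is affine.
\end{proof}

\begin{lem}\label{symm}
If an affine transformation $\lambda\ne\mathrm{id}$ permutes the
roots of $f$ then $\nu(f)>1$. The converse holds if $\Mon(f)=\Sn$
or $n\le4$.
\end{lem}

\begin{proof}
If $f\circ\lambda=cf$ then $x-\lambda(x')$ divides $f(x)-cf(x')$.
So $\nu_c(f)\ge1$ if $c\ne1$, and $\nu_1(f)\ge2$ if $c=1$.

Suppose that $\nu(f)>1$. If $\Mon(f)=\Sn$ then $\LL_f$ is
irreducible, so $\LL_f\cong\LL_{cf}$ for some $c\ne1$, and Lemma
\ref{local}(iii) applies. Otherwise let $n\le4$. For $n=3$ the
cover is cyclic. For $n=4$ the group $\Mon(f)$ is a proper
subgroup containing a $4$-cycle, hence imprimitive, and $f$ is a
polynomial in a quadratic polynomial. In both cases
$f\circ\lambda=f$ for some $\lambda\ne\mathrm{id}$.
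\end{proof}

\begin{exs}
\begin{enumerate}
\item A cubic $f$ has $\nu(f)=1$ if and only if the $j$-invariant
of $y^2=f(x)$ is neither $0$ nor $1728$. Thus $x^3-2$ has
$\nu=2$, although its Galois group over $\Q$ is $\mathbf{S}_3$,
while $x(x-1)(x-3)$ has $\nu=1$.
\item If $f$ has $n-1$ distinct critical values then $\Mon(f)$ is
generated by transpositions, so it is $\Sn$. If, in addition, the
set of roots has no affine symmetry, then $\nu(f)=1$.
\end{enumerate}
\end{exs}

\section{Abelian varieties}\label{abvar}

For $0<s<1$ put $r(s)=[n(1-s)]$, and extend $r$ periodically. If
$ns\notin\Z$ then $r(s)\in\{0,n-1\}$ exactly when $s$ lies in the
arc $I_0=(-1/n,1/n)\subset\R/\Z$.

\begin{lem}\label{arc}
There is $m_1=m_1(n)>n$ with the following property. Let
$m\ge m_1$ and $b\in(\Z/m\Z)^*$. Suppose that for all
$a\in(\Z/m\Z)^*$ we have $a/m\in I_0$ if and only if
$ab/m\in I_0$. Then $b=\pm1$.
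\end{lem}

\begin{proof}
Take a sequence of counterexamples with $m\to\infty$, and consider
the uniform probability measures on the sets
$\{(a/m,ab/m)\}\subset(\R/\Z)^2$. The Fourier coefficient at
$(i,j)\in\Z^2$ is a normalized Ramanujan sum, equal to
$\mu(d)/\varphi(d)$, where $d$ is the order of $(i+jb)/m$ in
$\Q/\Z$. Pass to a subsequence along which, for every $(i,j)$,
either $(i+jb)/m\in\Q/\Z$ is eventually constant or its order
tends to infinity. The pairs of the first kind form a saturated
subgroup $\Lambda\subset\Z^2$ that contains neither $(1,0)$ nor
$(0,1)$.

The measures converge, and the limit is invariant under the
annihilator of $\Lambda$. So it is invariant under a circle
$\{(kt,lt)\}$ with $k,l$ nonzero and coprime. If $\Lambda=0$ we
choose $(k,l)=(1,2)$. Let $(x,y)$ lie in the support of the limit.
Then the conditions $x+kt\in I_0$ and $y+lt\in I_0$ are equivalent
for all but finitely many $t\in\R/\Z$. They define $|k|$ and $|l|$
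arcs respectively. Hence we may take $k=1$, $l=\pm1$, and then
$y=lx$. In particular $\Lambda\ne0$, and $(b-l)/m$ is eventually
constant. Its order equals the order of $y-lx$, which is $1$. So
$b=l$, a contradiction.
\end{proof}

We say that an abelian variety $A$ with an action of $\Z[\zeta_m]$
has {\sl type $(n,m)$} if, for every $a\in(\Z/m\Z)^*$, the
eigenvalue $\zeta^a$ of $\zeta$ on $\Omega^1(A)$ has multiplicity
$r(a/m)$. Part (i) of the next theorem follows the argument of
\cite[Sect.~4]{Zarhin}, and part (iii) uses the method of Serre
\cite{Serre} and Ribet \cite{Ribet}; compare \cite{XZ}.

\begin{thm}\label{type}
Let $m\ge m_1(n)$. Let $A$ have type $(n,m)$, and suppose that $E$
is its own centralizer in $\End^0(A)$. Then:
\begin{itemize}
\item[(i)] $\End(A)=\Z[\zeta]$.
\item[(ii)] Every isogeny from $A$ to another abelian variety with
the same properties commutes with $\zeta$.
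\item[(iii)] If $A$ is defined over a number field then it
satisfies the Mumford--Tate conjecture, and its derived
Mumford--Tate group is the special unitary group.
\end{itemize}
\end{thm}

\begin{proof}
If an isogeny between varieties of type $(n,m)$ conjugates $\zeta$
to $\zeta^b$, then $r(ab/m)=r(a/m)$ for all $a$. Lemma \ref{arc}
and the inequality $r(1/m)\ne r(-1/m)$ give $b=1$.

The center $Z$ of $\End^0(A)$ lies in $E$, so $\End^0(A)$ is
simple. By the Skolem--Noether theorem every automorphism of $E/Z$
is induced by an isogeny, and therefore is trivial. So $Z=E$ and
$\End^0(A)=E$. This gives (i), and (ii) follows from the first
paragraph.

For (iii), enlarge the ground field so that it contains $E$ and
all endomorphisms are defined over it. Let $G$ be the
Mumford--Tate group and $G_\ell$ the connected $\ell$-adic
monodromy group, both extended to $\C_\ell$. By \cite{Deligne},
$G_\ell\subset G$, and $G$ lies in the group of unitary
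similitudes. Write $V_\ell(A)\otimes\C_\ell=\bigoplus_aV_a$ for
the decomposition under $E$. Each $V_a$ has dimension $n-1$, and
is irreducible under the reductive group $G_\ell$ by
\cite{Faltings}.

Every embedding of the ground field into $\C_\ell$ gives a
Hodge--Tate cocharacter of $G_\ell$, with weights $0$ and $1$. In
this way we get, for every $c\in(\Z/m\Z)^*$, a cocharacter $\mu_c$
whose weight $1$ has multiplicity $r(ac/m)$ in $V_a$. For large
$m$, which we may assume by increasing $m_1$, some $c$ has
$r(ac/m)=1$. An irreducible connected reductive group that
contains a cocharacter with weights $0,1$ of coprime positive
multiplicities is the full linear group
\cite[Prop.~5]{Serre}. So $G_\ell$ maps onto each
$\mathrm{GL}(V_a)$.

Suppose that the derived Lie algebra of $G_\ell$ is smaller than
$\bigoplus_{a\bmod\pm1}\mathfrak{sl}(V_a)$. By Goursat's lemma its
image in some $\mathfrak{sl}(V_a)\oplus\mathfrak{sl}(V_b)$, with
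$b\ne\pm a$, is the graph of an isomorphism. Then each $\mu_c$ is
scalar on $V_a$ if and only if it is scalar on $V_b$. This
contradicts Lemma \ref{arc}. Hence the derived groups of $G_\ell$
and of $G$ both equal the special unitary group.

Finally, the torus $G/G^{\mathrm{der}}$ is generated by the Galois
conjugates of the Hodge cocharacter. A cocharacter of this torus
is determined by its multiplier and its determinants on the $V_a$.
So these conjugates are the images of the $\mu_c$, and $G_\ell=G$.
\end{proof}

\section{Differential forms}\label{forms}

For $s\in\Kb$ with $ns\notin\Z$ put
$$\nabla_s=d+s\frac{df}{f},\qquad
H_s(f)=\Kb[x,1/f]\,dx\big/\nabla_s\Kb[x,1/f].$$
At each root of $f$ and at $\infty$, the operator $\nabla_s$ turns
a pole of exact order $j\ge0$ into a pole of exact order $j+1$. So
every class contains exactly one form that has at most simple
poles at the roots and no pole at $\infty$. In other words, the
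forms $x^idx/f$, $0\le i\le n-2$, are a basis of $H_s(f)$. Let
$\Fil^r$ be the span of the first $r$ of them. A linear map
$H_s(f)\to H_s(g)$ is {\sl triangular} if it sends $\Fil^r$ into
$\Fil^r$ for all $r$.

Multiplication by $f$ is an isomorphism $H_{s+1}(f)\to H_s(f)$.
Let $M_f(s)$ be its matrix. By means of these isomorphisms for $f$
and $g$, we {\sl transport} linear maps $H_s(f)\to H_s(g)$ from
$s$ to $s+j$ for any $j\in\Z$.

\begin{lem}\label{det}
The entries of $M_f(s)^{\pm1}$ are rational functions of $s$ whose
degrees are bounded in terms of $n$ and whose poles lie in
$\frac1n\Z$. For a constant $d_f\ne0$,
$$\det M_f(s)=d_f\,s^{n-1}\prod_{i=1}^{n-1}(ns+i)^{-1}.$$
\end{lem}

\begin{proof}
Let $P$ range over the polynomials of degree less than $n$ whose
values at the roots of $f$ have sum zero. Division with remainder
gives $Pf'=A(P)f+B(P)$, where $A(P)$ and $B(P)$ have degree at
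most $n-2$. The map $B$ is bijective, since $f'$ is prime to $f$.
We have
$$\nabla_sP=(P'+sA(P))\,dx+sB(P)\,dx/f,$$
so $M_f(s)=-sB\circ(d/dx+sA)^{-1}$. If $P$ is monic of degree $i$
then $P'+sA(P)$ has leading term $(ns+i)x^{i-1}$. The lemma
follows.
\end{proof}

Now let $s$ be a variable and $F=\Kb(s)$. The same definition
gives an $F$-vector space $H(f)$ with a semilinear bijection $S$,
which in coordinates is $(Sv)(s)=M_f(s)v(s+1)$.

\begin{lem}\label{mellin}
Let $\Kb=\C$.
\begin{itemize}
\item[(i)] For every $N\ge1$, the length of $H(f)$ as a module
over the skew ring $F[S^{\pm N}]$ is at most $\nu(f)$.
\item[(ii)] If $\LL_f$ and $\LL_g$ are irreducible and
$H(f)\cong H(g)$ over $F[S^{\pm1}]$, then $\LL_f\cong\LL_g$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal M$ be the $D$-module direct image of the structure
sheaf under the finite map $f^N:\{f\ne0\}\to\C^*$. The Mellin
transform \cite{LS} identifies the ring of differential operators
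on $\C^*$ with $\C[s][S^{\pm N}]$. It identifies $\mathcal M$ with
the cokernel of $\nabla_s$ on $\C[s][x,1/f]$. Thus
$H(f)=F\otimes_{\C[s]}\mathcal M$. This localization is exact, and
it takes a simple module to a simple module or to zero.

Let $[N]$ be the $N$th power map of $\C^*$. By the
Riemann--Hilbert correspondence, $\mathcal M$ is the direct sum of
the simple modules attached to the irreducible summands of
$[N]_*\C\oplus[N]_*\LL_f$. The modules attached to $[N]_*\C$ are
generated by powers of $t$, so they are torsion over $\C[s]$. The
number of irreducible summands of $[N]_*\LL_f$ is at most
$$\dim\End([N]_*\LL_f)=\sum_{c^N=1}\dim\Hom(\LL_f,\LL_{cf})
\le\nu(f).$$
This proves (i).

In (ii), the simple modules attached to $\LL_f$ and $\LL_g$ embed
into their common localization. Every element of the localization
has a nonzero $\C[s]$-multiple in each of them. So they meet, and
hence coincide.
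\end{proof}

\begin{thm}\label{window}
There is an integer $W=W(n)$ with the following property. Let
$s_0\in\Kb$ with $ns_0\notin\Z$. Let
$\XX\subset\Hom(H_{s_0}(f),H_{s_0}(g))$ be a subspace whose
transports to $s_0+j$ consist of triangular maps for $0\le j<W$.
\begin{itemize}
\item[(i)] If $f=g$ and $\XX$ is a semisimple algebra then
$\dim\XX\le\nu(f)$.
\item[(ii)] If $\nu(f)=\nu(g)=1$ and $\XX$ contains an isomorphism
then $\LL_g\cong\LL_{cf}$ for some $c\in\Kb^*$.
\end{itemize}
\end{thm}

\begin{proof}
The data are defined over a finitely generated field, so we may
assume that $\Kb=\C$. The operator $S$ acts on
$\Hom_F(H(f),H(g))$ by
$$(S\psi)(s)=M_g(s)\,\psi(s+1)\,M_f(s)^{-1}.$$
Let $\hh_1$ be the space of triangular maps and
$\hh_i=\bigcap_{0\le j<i}S^j\hh_1$. Then
$\hh_{i+1}=\hh_1\cap S\hh_i$. If $\hh_{i+1}=\hh_i$ then
$\hh_i=S\hh_i$ by dimension, and the sequence is constant from
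there on. Hence $\hh:=\hh_{n^2}$ is $S$-stable.

The space $\hh$ consists of the maps whose transports to
$s,\dots,s+n^2-1$ are triangular. By Lemma \ref{det} it is the
kernel of a matrix of rational functions of bounded degree. A
nonzero minor of maximal size has at most $c(n)$ zeros. Put
$W=n^2+c(n)$. After replacing $s_0$ by some $s_0+j$ with
$0\le j\le c(n)$, the minor does not vanish at $s_0$. By Cramer's
rule, every element of $\XX$ is then the value at $s_0$ of an
element of $\hh$.

(i) Here $\hh$ is an algebra of triangular matrices. Let $\rr$ be
its radical. Then $\hh/\rr\cong F^{\mu}$, where $\mu$ is the
number of distinct characters of $\hh$ among the diagonal entries.
Since $\XX$ is semisimple, its elements are determined by their
diagonal entries, so $\dim\XX\le\mu$. The ring automorphism $S$
permutes the $\mu$ factors of $\hh/\rr$, and $S^N$ fixes each of
them for $N=\mu!$. Therefore $S^N$ preserves the isotypic
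components of all the quotients $\rr^iH(f)/\rr^{i+1}H(f)$. Every
one of the $\mu$ characters occurs in some quotient. So $H(f)$ has
length at least $\mu$ over $F[S^{\pm N}]$, and Lemma
\ref{mellin}(i) gives $\mu\le\nu(f)$.

If $\nu(f)=1$ then $H(f)$ is simple, so $\rr H(f)=0$. Thus in this
case the algebra $\hh$ for the pair $(f,f)$ is $F$.

(ii) Now $\hh$ contains an invertible $\psi$. The space
$\psi^{-1}\hh$ lies in the algebra attached to $(f,f)$, so
$\hh=F\psi$ and $S\psi=\lambda\psi$ with $\lambda\in F^*$. Taking
determinants and using Lemma \ref{det}, we get
$$\lambda(s)^{n-1}=\frac{d_g}{d_f}\cdot
\frac{\det\psi(s+1)}{\det\psi(s)}.$$
So the divisor of $\lambda$ has degree zero on every coset of $\Z$
in $\C$. This means that $\lambda=c\,h(s+1)/h(s)$ with $c\in\C^*$
and $h\in F^*$. Since $M_{cf}=cM_f$, the map $\psi/h$ is an
isomorphism $H(cf)\to H(g)$ that commutes with $S$. Apply Lemma
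\ref{mellin}(ii).
\end{proof}

\section{$p$-adic exponents}\label{padic}

From now on $v$ is the valuation of $\Q_p$ with $v(p)=1$. We call
a compact set $\Sigma\subset\Z_p$ {\sl moderate} if there is a
constant $C$ such that
$$v(is+j)\le C\bigl(1+\sqrt{|j|}\bigr)\qquad
\text{for all }s\in\Sigma,\ 1\le i\le n,\ j\in\Z.$$
Here $|j|$ is the ordinary absolute value. If $\Sigma$ is moderate
then so are $p\Sigma$ and $\Sigma+j$ for $j\in\Z$. A rational
number is {\sl admissible} if its denominator is prime to $p$ and
greater than $n$. An admissible number forms a moderate set.

\begin{lem}\label{sigma}
There is a nonempty moderate set $\Sigma$ with the following
property. Let $D\subset\Z_p$ be a disc that meets $\Sigma$, and
let $I\subset(0,1)$ be a nonempty open interval. Then for every
sufficiently large $m$ prime to $p$ there is an integer $a$ prime
to $m$ with $a/m\in I$ and $a/m\in D\cap\Sigma$.
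\end{lem}

\begin{proof}
For $C\ge v(n!)$ and $j\in\Z$ put
$$D_j=\{s\in\Z_p\mid v(n!\,s+j)>C+\sqrt{|j|}\}.$$
This set is either empty or a disc around $-j/n!$ of Haar measure
at most $n!\,p^{-C-\sqrt{|j|}}$. Choose $C$ so that the sum of the
measures is less than $1$, and let $\Sigma$ be the complement of
$\bigcup_jD_j$. It is compact, nonempty and moderate.

By shrinking $D$ we may assume that its measure is $p^{-k}$ with
$k$ large. Any $D_j$ that meets $D$ is properly contained in $D$,
and the corresponding indices $j$ are congruent modulo $p^k$. So
at most one of them has $|j|<p^k/2$. Choose a disc $D'\subset D$
of measure $p^{-k-1}$ that misses this exceptional $D_j$. For
large $k$ the $D_j$ with $|j|\ge p^k/2$ have total measure less
than $p^{-k-1}/2$.

Let $\omega(m)$ be the number of prime divisors of $m$. By
inclusion and exclusion, the number of $a$ prime to $m$ such that
$a/m$ lies in $I$ and in a given disc of measure $\theta$ is
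$|I|\,\theta\,\varphi(m)+O(2^{\omega(m)})$, with an absolute
implied constant. If $m>n!$ then $n!\,a+jm$ is a nonzero integer
of size at most $m(n!+|j|)$. So for large $m$ we have
$a/m\notin D_j$ whenever $|j|>(3\log_2m)^2$. The number of
suitable $a$ with $a/m\in D'$ is therefore at least
$$\tfrac12|I|\,p^{-k-1}\varphi(m)-O(2^{\omega(m)}\log^2m),$$
which is positive for large $m$.
\end{proof}

Let $R$ be a commutative ultrametric Banach algebra over $\Q_p$.
Let $B\subset R$ be a finite set of elements of norm at most $1$,
whose differences have inverses of norm at most $1$. Let
$h=\prod_{\beta\in B}(X-\beta)^{n_\beta}$ with $n_\beta\ge1$ and
$1\le\deg h\le n$. For $\rho<1$ let $A_\rho$ be the Banach algebra
of series
$$\sum_{j\ge0}c_jX^j+\sum_{\beta\in B}\sum_{j>0}
c_{\beta,j}(X-\beta)^{-j},\qquad
|c_j|\rho^{-j}\to0,\quad|c_{\beta,j}|\rho^{-j}\to0,$$
with coefficients in $R$. Put $A^\dagger=\bigcup_{\rho<1}A_\rho$.
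Let $\Omega_B$ be the module of forms
$\sum_\beta r_\beta\,dX/(X-\beta)$ with $\sum_\beta r_\beta=0$. It
is free of rank $\#B-1$. In the next lemma
$\nabla_s=d+s\,dh/h$.

\begin{lem}\label{red}
Let $\Sigma$ be moderate. For $s\in\Sigma$ we have
$A^\dagger dX=\Omega_B\oplus\nabla_sA^\dagger$. Let $\red_s$ be
the projection onto $\Omega_B$. If $s\mapsto\eta_s$ is a
continuous map $\Sigma\to A_\rho\,dX$, then
$s\mapsto\red_s(\eta_s)$ is continuous.
\end{lem}

\begin{proof}
At $\beta\in B$ use the coordinate $z=X-\beta$. At $\beta=\infty$
use $z=1/X$ and put $n_\infty=-\deg h$. Write
$h=z^{n_\beta}h_\beta(z)$. The power series
$G_\beta=(h_\beta(z)/h_\beta(0))^s$ and its inverse have
coefficients of norm at most $1$, which are continuous in $s$.

Let $\eta\in A_\rho\,dX$. On the annulus $\rho\le|z|<1$ write
$G_\beta\eta=\sum_{j\in\Z}c_jz^j\,dz/z$. The only Laurent series
solution of $\nabla_sP_\beta=\eta$ is
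\begin{equation}\label{prim}
P_\beta=G_\beta^{-1}\sum_{j\in\Z}\frac{c_jz^j}{j+n_\beta s}.
\end{equation}
It converges for $\rho<|z|<1$, because the $p$-adic size of
$1/(j+n_\beta s)$ grows subexponentially in $|j|$.

Let $P\in A^\dagger$ be the sum of the polar parts of all the
$P_\beta$, plus the constant that makes $P_\infty-P$ vanish at
$\infty$. Every $P_\beta-P$ is a power series in $z$. Therefore
$\eta-\nabla_sP=\nabla_s(P_\beta-P)$ has at most a simple pole at
each $\beta\in B$ and no pole at $\infty$, so it lies in
$\Omega_B$. Conversely, suppose that $\nabla_sP\in\Omega_B$. By
\eqref{prim}, $P$ has no polar parts and vanishes at $\infty$, so
$P=0$.

The residue of $\red_s(\eta)$ at $\beta$ is $n_\beta s$ times the
constant term of $P_\beta-P$. For $\eta=\eta_s$ the series
\eqref{prim} converges on the circle $|z|=\sqrt\rho$ uniformly in
$s\in\Sigma$, and its terms are continuous in $s$. This gives the
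last assertion.
\end{proof}

\begin{lem}\label{noether}
Let $R$ be an affinoid algebra, $\Sigma\subset\Z_p$ a compact set,
and $\pi:\Sigma\to R^N$ a continuous map. There is $\epsilon>0$
such that for every $\epsilon$-dense subset $\Sigma'\subset\Sigma$
the sets $\pi(\Sigma')$ and $\pi(\Sigma)$ generate the same
$R$-submodule.
\end{lem}

\begin{proof}
The ring $R$ is noetherian and submodules of $R^N$ are closed
\cite[3.7.3, 6.1.1]{BGR}. So the module $M$ generated by
$\pi(\Sigma)$ is complete and has generators
$\pi(s_1),\dots,\pi(s_k)$. By the open mapping theorem there is a
constant $C$ such that every $y\in M$ equals $\sum_jr_j\pi(s_j)$
with $|r_j|\le C|y|$. Hence, if $s_i'\in\Sigma$ is close enough to
$s_i$, then $\pi(s_i')=\pi(s_i)+\sum_jr_{ij}\pi(s_j)$ with
$|r_{ij}|<1$. The matrix $1+(r_{ij})$ is invertible, so the
$\pi(s_i')$ generate $M$.
\end{proof}

\section{Superelliptic jacobians}\label{superjac}

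Let $m>n$ and $s=a/m$, where $a$ is any integer prime to $m$. The
map $\eta\mapsto y^a\eta$ identifies $H_s(f)$ with the
$\zeta^a$-eigenspace of $\delta$ in the de Rham cohomology of the
affine curve $y^m=f(x)$, $y\ne0$. Each point of $C_{f,m}$ outside
this curve is fixed by a nontrivial power of $\delta$, so there
are no residues. Thus $H_s(f)$ is the $\zeta^a$-eigenspace of
$H^1_{\dR}(J^{(f,m)})$. These identifications are compatible with
the isomorphisms $H_{s+1}(f)\to H_s(f)$.

If $0<s<1$ then $y^ax^idx/f$ is regular on $C_{f,m}$ exactly when
$i+1<n(1-s)$, and these forms span the regular forms in the
eigenspace; compare \cite[Lemma 5.3]{Zarhin}. So
\begin{equation}\label{hodge}
\text{for $0<s<1$ the Hodge subspace of $H_s(f)$ is $\Fil^{r(s)}$.}
\end{equation}
In particular, $J^{(f,m)}$ has type $(n,m)$.

Let $\XX_s(f,g)\subset\Hom(H_s(f),H_s(g))$ be the $\Kb$-span of
the maps induced by homomorphisms $J^{(g,m)}\to J^{(f,m)}$ that
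commute with $\delta$. Its transport to $s+j$ is $\XX_{s+j}(f,g)$.
The algebra $\End^0(J^{(f,m)})\otimes\Kb$ acts faithfully on de
Rham cohomology. So $\XX_s(f,f)$ is a semisimple algebra, and its
dimension is the dimension over $E$ of the centralizer of $E$.

\begin{lem}\label{visible}
The visible endomorphisms span a subspace of $\XX_s(f,f)$ of
dimension $\nu(f)$. If $\LL_f\cong\LL_{cg}$ then
$\XX_s(f,g)\ne0$.
\end{lem}

\begin{proof}
We may work over $\C$. The eigenspace is $H^1(\C^*,\FF)$, where
$\FF=\LL_f\otimes\mathcal K$ and $\mathcal K$ is a nontrivial
local system of rank one on $\C^*$. Each translate of $\mathcal K$
is isomorphic to $\mathcal K$. A factor of $f(x)-cg(x')$ gives a
correspondence between $C_{f,m}$ and $C_{g,m}$, which acts on
cohomology through the associated map $\LL_f\to\LL_{cg}$. These
maps span $\Hom(\LL_f,\LL_{cg})$, and the second assertion
follows.

Choose $N$ with $c^N=1$ whenever $\nu_c(f)>0$. The visible
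endomorphisms span the image of the semisimple algebra
$\End([N]_*\FF)$ acting on $H^1(\C^*,[N]_*\FF)=H^1(\C^*,\FF)$. By
\eqref{nu} this algebra has dimension $\nu(f)$. By Lemma
\ref{local}(i), every irreducible summand of $[N]_*\FF$ is
ramified somewhere on $\C^*$. So it has negative Euler
characteristic and nonzero $H^1$. Hence the action is faithful.
\end{proof}

We now bring in the valuation. A $(p,e)$-field embeds into an
extension of degree at most $e$ of $K_0=W(k)[1/p]$, for some
algebraically closed field $k$ of characteristic $p$. Neither
$\nu(f)$ nor the homomorphisms between abelian varieties change
under an extension of algebraically closed fields. So we assume
that $K$ is such an extension of $K_0$. We also assume that $f$
and $g$ are monic, which does not change the curves over $\Kb$.

Fix a power $q$ of $p$ with $q\ge W(n)$ and $q\ge 2n$. Fix
compatible roots $p^\kappa\in\Kb$ for $\kappa\in\Q$. Fix an
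automorphism $\sigma$ of $\Kb$ that extends the $q$-Frobenius of
$K_0$ and fixes every $p^\kappa$.

The roots of $f$ generate an extension of $K_0$ of degree at most
$N_1=e\cdot n!$. After adjoining $p^{1/N_1!}$ the degree is at
most $N_2=N_1\cdot N_1!$. Put $\varpi=p^{1/N_2}$. Every integer of
this field is a Teichm\"uller element plus $\varpi\xi$, with
$\xi\in\Kb$ and $|\xi|\le1$. This is the only use of the bound on
the ramification.

A {\sl cluster} of $f$ is a set $w$ of at least two roots that is
cut out by a disc. Choose $a_w\in w$, and choose a difference
$b_w$ of two elements of $w$ with $|b_w|$ maximal. Put
$X=(x-a_w)/b_w$. For a root $\alpha\in w$ write
$X(\alpha)=\beta_\alpha+\varpi\xi_\alpha$ with $\beta_\alpha$
Teichm\"uller. For a root $\alpha\notin w$ write
$X(\alpha)^{-1}=\varpi\xi_\alpha$. Then
$f=c_w\,h_w\,\varepsilon_w$, where
\begin{gather*}
c_w=p^{\kappa_w}\tau_w,\qquad
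h_w=\prod_{\alpha\in w}(X-\beta_\alpha),\\
\varepsilon_w=(1+\varpi\xi_0)
\prod_{\alpha\in w}\Bigl(1-\frac{\varpi\xi_\alpha}{X-\beta_\alpha}\Bigr)
\prod_{\alpha\notin w}(1-\varpi\xi_\alpha X).
\end{gather*}
Here $\kappa_w\in\Q$, $\tau_w$ is a Teichm\"uller unit, and all
the $\xi$ have absolute value at most $1$. Let $B_w$ be the set of
the $\beta_\alpha$. The clusters are the inner vertices of a
rooted tree with $n$ leaves, in which $w$ has $\#B_w$ children. So
\begin{equation}\label{tree}
\sum_w(\#B_w-1)=n-1.
\end{equation}
For a conjugate $\sigma^if$ we use the conjugates of all these
choices, and we keep the same names for the clusters. The numbers
$\kappa_w$ do not change.

Fix $\rho<1$ with $|\varpi|<\rho$ and $|p|<\rho^q$. Then
$\varepsilon_w-1$ has norm less than $1$ in $A_\rho$. The same
holds for $\theta_w-1$, where
$$\theta_w=\frac{(\sigma h_w)(X^q)}{h_w(X)^q}
=\prod_{\alpha\in w}\frac{X^q-\beta_\alpha^q}{(X-\beta_\alpha)^q}.$$
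So the binomial series $\varepsilon_w^s,\theta_w^s\in A_\rho$ are
defined and continuous for $s\in\Z_p$. Let $\phi$ be the
substitution $X\mapsto X^q$. For $s$ in a moderate set we define
\begin{align*}
\Res_f(s)&:H_s(f)\to\bigoplus_w\Omega_{B_w},&
\eta&\mapsto\bigl(\red_s(\varepsilon_w^s\eta)\bigr)_w,\\
\Fr_w(s)&:\Omega_{\sigma B_w}\to\Omega_{B_w},&
\eta&\mapsto\red_{qs}(\theta_w^s\,\phi^*\eta).
\end{align*}
The next lemma makes explicit, for our curves, the description of
Frobenius by means of the components of the semistable reduction;
compare \cite{CI}.

\begin{lem}\label{frob}
Let $s$ be admissible. Then $\Res_f(s)$ and all the $\Fr_w(s)$ are
invertible. For $u=(u_w)$ with $u_w\in\Kb^*$ put
$$\Phi_f(s,u)=\Res_f(qs)^{-1}\circ\bigoplus_wu_w\Fr_w(s)\circ
\Res_{\sigma f}(s):\ H_s(\sigma f)\to H_{qs}(f).$$
If $u_w=p^{(1-q)\kappa_ws}$ for all clusters $w$ of $f$ and of
$g$, then
$$\Phi_g(s,u)\,\XX_s(\sigma f,\sigma g)\,\Phi_f(s,u)^{-1}
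=\XX_{qs}(f,g).$$
\end{lem}

\begin{proof}
Write $s=a/m$ in lowest terms. Choose
$\gamma_w=p^{\kappa_w/m}\tau_w'$, where $\tau_w'$ is a
Teichm\"uller $m$th root of $\tau_w$. Let $\mathcal O$ be the ring
of integers of a sufficiently large finite extension of $K$. The
polynomial $f_w=f/c_w$ lies in $\mathcal O[X]$ and has the same
reduction as $h_w$. Let $\mathcal U_w$ be the smooth affine
$\mathcal O$-scheme
$$Y^m=f_w(X),\qquad Y\ne0.$$
The substitution $y=\gamma_wY$ embeds its generic fiber into
$C_{f,m}$. Let $U_w$ be its special fiber and $\bar U_w$ the smooth
completion of $U_w$, which may be disconnected.

Since $p\nmid m$, the normalization in $C_{f,m}$ of the stable
model of the line, marked by the roots and $\infty$, is
semistable. The normalization of its special fiber is the disjoint
union of the $\bar U_w$. (See \cite[Sect.~3, 4]{BW}; these facts
about tame covers hold over any perfect residue field.) So the
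connected reduction of $J(C_{f,m})$ is an extension of
$\prod_wJ(\bar U_w)$ by a torus \cite[Ch.~9]{BLR}.

A faithful character of $\langle\delta\rangle$ is ramified at all
$\#B_w+1$ branch points of $\bar U_w$, because $m>n$. So it has
multiplicity $\#B_w-1$ in $H^1(\bar U_w)$. By \eqref{tree}, these
multiplicities account for the whole dimension of $J^{(f,m)}$.
Hence $J^{(f,m)}$ has good reduction $\bar A_f$ over $\mathcal O$,
and $\bar A_f$ is isogenous to the image of \eqref{proj} on
$\prod_wJ(\bar U_w)$.

Compose an Abel--Jacobi map of $C_{f,m}$ with \eqref{proj}. By the
N\'eron property the result extends to a morphism from
$\mathcal U_w$ to the abelian scheme. Let $\iota_w:U_w\to\bar A_f$
be its reduction. On each component of $U_w$ it is, up to
translation and isogeny, the Abel--Jacobi map followed by
\eqref{proj}. Therefore $\bigoplus_w\iota_w^*$ is injective on
first rigid cohomology.

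The specialization map from the de Rham cohomology of the generic
fiber of a smooth $\mathcal O$-scheme to the rigid cohomology of
its special fiber is functorial. It is bijective for proper
schemes. For affine schemes it is induced by the inclusion of
algebraic forms into overconvergent forms \cite{Berthelot,BCF}. In
the weak completion of $\mathcal U_w$ we have
$Y=\varepsilon_w^{1/m}Y_0$ with $Y_0^m=h_w$. By Lemma \ref{red},
the $\zeta^a$-eigenspace of the rigid cohomology of $U_w$ is
$Y_0^a\,\Omega_{B_w}$, and
\begin{equation}\label{pull}
\iota_w^*(y^a\eta)=\gamma_w^a\,Y_0^a\,\red_s(\varepsilon_w^s\eta).
\end{equation}
So $\Res_f(s)$ is injective, and by \eqref{tree} it is bijective.

Let $F_f:\bar A_f\to\bar A_{\sigma f}$ be the relative
$q$-Frobenius. It sends the reduction of a point $P$ to the
reduction of $\sigma P$. The maps $\iota_w$ for $f$ and for
$\sigma f$ intertwine $F_f$ with $(X,Y)\mapsto(X^q,Y^q)$. The
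latter map lifts to the weak completions by $X\mapsto X^q$,
$Y_0\mapsto\theta_w^{1/m}Y_0^q$. So it sends the class of
$Y_0^a\eta$ to $Y_0^{qa}\,\Fr_w(s)\eta$. Using \eqref{pull} for
$\sigma f$ and for $f$, we find that $F_f^*$ on $H_s(\sigma f)$
equals $\Phi_f(s,u)$ with
$$u_w=(\sigma\gamma_w/\gamma_w^q)^a=p^{(1-q)\kappa_ws}.$$
As $F_f$ is an isogeny, the $\Fr_w(s)$ are invertible.

Finally, $F_f\circ\bar\psi=\overline{\sigma\psi}\circ F_g$ for
every homomorphism $\psi:J^{(g,m)}\to J^{(f,m)}$. The map
$\psi\mapsto\sigma\psi$ is a bijection between the homomorphisms
that commute with $\delta$ for $(f,g)$ and those for
$(\sigma f,\sigma g)$. This proves the last assertion.
\end{proof}

The factors $u_w$ are not continuous in $s$, and $\kappa_w$ is
unbounded as $f$ varies. In the next proof we therefore treat the
$u_w$ as unknowns, and use only the way in which they change from
$s$ to $qs-j$.

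\begin{thm}\label{uniform}
There is $m_2=m_2(n,p,e)$ with the following property. For all
$f,g\in K[x]$ and all $m\ge m_2$ prime to $p$, there is an integer
$a$ prime to $m$ such that $\XX_{a/m+j}(f,g)$ consists of
triangular maps for $0\le j<q$.
\end{thm}

\begin{proof}
{\sl Step 1. Words.} A {\sl digit} is an integer $j$ with
$0\le j<q$. Since $q\ge2n$, for each $r\in\{0,\dots,n-1\}$ we can
fix a digit $j(r)$ such that $r(s)=r$ for
$j(r)/q<s<(j(r)+1)/q$. A {\sl word} of length $2l$ is a sequence
of digits $j_0,\dots,j_{2l-1}$ in which every $j_i$ with odd $i$
has the form $j(r_i)$.

Put $f_i=\sigma^{-i}f$ and $g_i=\sigma^{-i}g$. Let $s$ be
admissible. Let $u$ be a vector of elements of $\Kb^*$ indexed by
the clusters of $f$ and of $g$, and let
$\psi\in\Hom(H_s(f),H_s(g))$. Given a word, start from
$(s_0,u_0,\psi_0)=(s,u,\psi)$ and put
$$s_{i+1}=qs_i-j_i,\qquad
u_{i+1,w}=u_{i,w}^q\,p^{(q-1)\kappa_wj_i}.$$
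Let $\psi_{i+1}$ be the transport from $qs_i$ to $s_{i+1}$ of
$$\Phi_{g_{i+1}}(s_i,u_i)\circ\psi_i\circ
\Phi_{f_{i+1}}(s_i,u_i)^{-1}.$$
We call $(u,\psi)$ a {\sl solution} of the word at $s$ if
$\psi_i(\Fil^{r_i})\subset\Fil^{r_i}$ for all odd $i<2l$. We call
the word {\sl complete} at $s$ if each of its solutions is also a
solution of every word obtained by appending two digits.

\smallskip
{\sl Step 2. There is $L$, depending only on $n$ and $q$, such
that at every admissible $s$ some word of length at most $2L$ is
complete.} Start with the empty word. As long as the word is not
complete, append two digits so that the set of solutions becomes
strictly smaller. The solutions of a word of length $2l$ form a
closed subset of an affine space with coordinates $u_w$,
$u_w^{-1}$ and the entries of $\psi$. There are at most
$4(n-1)+(n-1)^2$ coordinates, and the equations have degrees
bounded in terms of $n$, $q$ and $l$.

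We get a strictly ascending chain of ideals in a polynomial ring,
in which the $l$th ideal is generated in degrees bounded by a
given function of $l$. By Seidenberg's theorem \cite{Seidenberg},
the length of such a chain is bounded in terms of this function
and the number of variables, independently of the field.

\smallskip
{\sl Step 3. Completeness is a constructible condition on data
that are continuous in $s$.} Number the roots of $f$ and of $g$.
There are finitely many possibilities for the two trees of
clusters, so we may fix them. Let $\Sigma$ be the set from Lemma
\ref{sigma}.

Let $T$ be the list consisting of the coefficients of $f_i$ and
$g_i$ and of the elements $a_w$, $b_w$, $c_w$, $p^{\kappa_w}$ for
their clusters, where $0\le i\le2L+1$. It does not depend on $s$.
For $s\in\Sigma$, let $z(s)$ be the list consisting of $s$, the
matrix entries of the $\Fr_w(t)$, and the residues of the forms
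$$\red_t\bigl(\varepsilon_w^{t-1}X^b\,dX/h_w\bigr),\qquad
0\le b\le n-2.$$
Here $w$ runs over the clusters of the same $f_i$ and $g_i$, and
$t$ runs over the numbers $q^{i'}s-j$ with $0\le i'\le2L+1$ and
$0\le j<q^{i'}$.

The matrices $\Res$, $\Fr$ and $M$ that enter the definition of
completeness for words of length at most $2L$ are given by
universal rational functions of $z(s)$ and $T$. So completeness is
expressed by a first-order formula in $z(s)$ and $T$ over $\Kb$.
By elimination of quantifiers there is a finite set $\mathcal P$
of polynomials with integer coefficients, depending only on $n$,
$q$ and the trees, with the following property. Put
$$\mathcal P(s)=\{P\in\mathcal P\mid P(z(s),T)\ne0\}.$$
Then for admissible $s\in\Sigma$, the set $\mathcal P(s)$
determines which words of length at most $2L$ are complete at $s$.

Now regard all the $\beta\in B_w$ and all the $\xi$ that occur as
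independent variables. Let $R$ be the affinoid algebra over
$\Q_p(\varpi)$ of the domain
$$|\beta|\le1,\qquad|\xi|\le1,\qquad
|\beta-\beta'|=1\ \text{ for distinct }\beta,\beta'\in B_w.$$
The formulas for $z(s)$ make sense over $R$. The sets
$q^{i'}\Sigma-j$ are moderate, so by Lemma \ref{red} these
formulas define a continuous map $\tilde z$ from $\Sigma$ to a
finite power of $R$. The pair $(f,g)$ defines a continuous
homomorphism from $R$ to a finite extension of $K$, which takes
$\tilde z(s)$ to $z(s)$. Note that $R$ and $\tilde z$ depend only
on $n$, $p$, $e$ and the trees.

\smallskip
{\sl Step 4. Choice of $s$.} Let $\Pi$ be the product of a subset
of $\mathcal P$. Regard $\Pi(\tilde z(s),T)$ as a polynomial in
variables $T$ with coefficients in $R$, and apply Lemma
\ref{noether} to its vector of coefficients. Since there are
finitely many $\Pi$, we get a single $\epsilon>0$, independent of
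$K$, $f$ and $g$, with the following property. If $\Pi(z(s),T)$
vanishes for all $s$ in an $\epsilon$-dense subset of $\Sigma$,
then it vanishes for all $s\in\Sigma$.

For a word $\mathbf j$, let $\Sigma(m,\mathbf j)$ be the set of
$a/m\in\Sigma\cap(0,1)$, with $a$ prime to $m$, whose real
expansion in base $q$ begins with $\mathbf j$. By Lemma
\ref{sigma} and compactness, there is $m_2>n$ such that
$\Sigma(m,\mathbf j)$ is $\epsilon$-dense in $\Sigma$ for all
words of length at most $2L$ and all $m\ge m_2$ prime to $p$.

Now let $f$, $g$ and such an $m$ be given. Choose $s^*\in\Sigma$
with $\mathcal P(s^*)$ maximal under inclusion. Nonvanishing is an
open condition, and admissible numbers are dense in $\Sigma$, so
we may take $s^*$ admissible. By Step 2, some word $\mathbf j$ of
length $2l\le2L$ is complete at $s^*$. The product of the elements
of $\mathcal P(s^*)$ does not vanish at $s^*$. Hence it does not
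vanish at some $s\in\Sigma(m,\mathbf j)$. By maximality,
$\mathcal P(s)=\mathcal P(s^*)$, and so $\mathbf j$ is complete at
$s$. We have found a number $s$ with denominator $m$ whose own
initial digits form a complete word.

\smallskip
{\sl Step 5. Conclusion.} Put $u_w=p^{(1-q)\kappa_ws}$. Then
$u_{i,w}=p^{(1-q)\kappa_ws_i}$ for all $i$. By Lemma \ref{frob},
the map $\psi\mapsto\psi_i$ takes $\XX_s(f,g)$ onto
$\XX_{s_i}(f_i,g_i)$. This holds for $\mathbf j$ and for all its
extensions.

For $i<2l$ the number $s_i$ lies in $(0,1)$ and its first digit is
$j_i$. So $r(s_i)=r_i$ for odd $i<2l$. Homomorphisms respect the
Hodge subspaces. By \eqref{hodge}, therefore, $(u,\psi)$ is a
solution of $\mathbf j$ for every $\psi\in\XX_s(f,g)$. By
completeness it is also a solution of the word
$(\mathbf j,j,j(r))$, for every digit $j$ and every $r$. This says
that
$$\XX_{qs_{2l}-j}(f_{2l+1},g_{2l+1})$$
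consists of triangular maps for $0\le j<q$. Applying the field
automorphism $\sigma^{2l+1}$, we get the same statement for
$(f,g)$. Take $a/m=qs_{2l}-(q-1)$.
\end{proof}

\begin{proof}[Proof of main results]
Put $m_0=\max(m_1,m_2)$, and let $m\ge m_0$ be prime to $p$.
Theorem \ref{uniform} for the pair $(f,f)$ and Theorem
\ref{window}(i) show that the centralizer of $E$ in
$\End^0(J^{(f,m)})$ has dimension at most $\nu(f)$ over $E$.
Together with Lemma \ref{visible}, this proves Theorem
\ref{main}(i). Theorem \ref{main}(ii) and Theorem \ref{MT} now
follow from Theorem \ref{type}.

Let $\nu(f)=\nu(g)=1$, so that $J^{(f,m)}$ and $J^{(g,m)}$ are
simple and $\LL_f$, $\LL_g$ are irreducible. Then $f(x)-cg(x')$ is
reducible if and only if $\LL_f\cong\LL_{cg}$. If this holds for
some $c$, the two abelian varieties are isogenous by Lemma
\ref{visible}. Conversely, an isogeny commutes with $\delta$ by
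Theorem \ref{type}(ii), so every $\XX_s(f,g)$ contains an
isomorphism. Theorems \ref{uniform} and \ref{window}(ii) then
provide a suitable $c$. With Lemma \ref{local}(iii), this proves
Theorem \ref{isog}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pp}]
A prime power is prime to $2$ or to $3$, so we may take
$q_0=\max(m_0(n,2,d),m_0(n,3,d))$. Assertion (i) follows from
Theorem \ref{main} and Lemma \ref{symm}. In (ii), the jacobian is
isogenous to $\prod_{i=1}^rJ^{(f,\ell^i)}$. The factors are
simple, have distinct dimensions, and have endomorphism algebras
$\Q(\zeta_{\ell^i})$.
\end{proof}

\end{document}
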